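\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\HFKm}{\mathit{HFK}^-}
\newcommand{\CFAm}{\mathit{CFA}^-}
\newcommand{\CFAh}{\widehat{\mathit{CFA}}}
\newcommand{\CFDh}{\widehat{\mathit{CFD}}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\zs}{\mathbf{z}}
\renewcommand{\d}{\partial}
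\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\val}{val}
\newcommand{\rel}{\mathrm{rel}}

\title{Unknotting number and winding number of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zemke and Zhou bounded the knot Floer torsion order, and hence the
unknotting number, of satellites formed with L-space patterns. We give a
short proof of their main bound using bordered Floer homology. Most of
the argument applies to every pattern. It shows that any satellite of a
nontrivial knot has unknotting number at least its winding number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns lower bounds for the unknotting number $u$ of a
satellite knot. A \emph{pattern} is a knot $P$ in $V=S^1\times D^2$, and
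its class $\ell\in H_1(V)=\Z$ is its \emph{winding number}. For a knot
$K\subset S^3$ and an integer $\lambda$, the satellite $P(K,\lambda)$ is
the image of $P$ when $V$ is identified with a $\lambda$-framed
neighborhood of $K$. We write $P(K)$ when the framing is arbitrary.

Alishahi and Eftekhary \cite{AE} showed that $u(K)$ is at least the knot
Floer torsion order $\Ord(K)$. Hom, Lidman and Park \cite{HLP} combined
this with the cabling formula of \cite{HaW} to prove that an iterated
cable of a nontrivial knot has $u\ge|\ell|$. They conjectured that
$u\ge|\ell|+1$ for all proper satellites. Chen, Zemke and Zhou
\cite{CZZ26} then treated \emph{L-space patterns}. These are the patterns
for which $L_P=\mu\cup P$ is an L-space link, where $V$ is standardly
embedded in $S^3$ and $\mu$ is a meridian of $V$.

Their first result \cite[Theorem 1.1]{CZZ26} is the following statement
in the case that each $P_i$ is a braided L-space pattern and $K$ is not
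the right-handed trefoil $T_{2,3}$. Our proof needs none of these
hypotheses.

\begin{thm}\label{thm:iterate}
If $K$ is a nontrivial knot and $P_1,\dots,P_m$ are patterns with winding
numbers $\ell_1,\dots,\ell_m$, then
$u(P_m\circ\cdots\circ P_1(K))\ge|\ell_1\cdots\ell_m|$.
\end{thm}

For L-space patterns there is an additional term. Let $g_3(P)$ be the
genus of $P$ in $S^3$. Let $g_3^{\rel}(P)$ be the least genus of an
oriented surface in $V$ bounded by $P$ and $|\ell|$ longitudes
$S^1\times\{\mathrm{pt}\}\subset\d V$. Put
$\theta(P)=g_3^{\rel}(P)-g_3(P)$.

\begin{thm}[{\cite[Theorem 1.2]{CZZ26}}]\label{thm:iterateL}
Let $P_1,\dots,P_m$ be L-space patterns, where none of
$P_1,\dots,P_{m-1}$ lies in a ball in $V$. Define
$b_1=|\ell_1|+\theta(P_1)$ and $b_i=|\ell_i|(b_{i-1}-1)+\theta(P_i)$. If
$K$ is nontrivial and $K\ne T_{2,3}$, then
$u(P_m\circ\cdots\circ P_1(K))\ge b_m$.
\end{thm}

Both theorems come from bounds on the torsion order of a single
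satellite. The first of these is the main result of \cite{CZZ26}.

\begin{thm}[{\cite[Theorem 1.4]{CZZ26}}]\label{thm:main}
Let $P$ be an L-space pattern. If $K$ is nontrivial and $K\ne T_{2,3}$,
then for every $\lambda\in\Z$,
\[
\Ord(P(K,\lambda))\ge\max\{|\ell|(\Ord(K)-1),|\ell|\}+\theta(P).
\]
\end{thm}

\begin{thm}\label{thm:all}
Let $P$ be any pattern. If $K$ is nontrivial, then for every
$\lambda\in\Z$,
\[
\Ord(P(K,\lambda))\ge\max\{|\ell|(\Ord(K)-1),|\ell|\}.
\]
\end{thm}

To our knowledge, Theorems \ref{thm:iterate} and \ref{thm:all} are new in
this generality. They come within one of the conjecture of Hom, Lidman
and Park.

The proof of Theorem \ref{thm:main} in \cite{CZZ26} uses the satellite
formula of \cite{CZZ24}, which rests on the link surgery formula. It
splits the complex of $K$ into standard and local system complexes, and
treats separately the possible neighbors of a longest arrow, the values
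of $\varepsilon(K)$ and several ranges of framings. A further argument
follows the arrow through iterated satellites.

We use the bordered pairing theorem instead, and distinguish only between
$\Ord(K)=1$ and $\Ord(K)>1$. Once the variable $Z$ is inverted, the
bordered module of a pattern depends only on $\ell$. This gives the
module a valuation that is bounded below. From an element of least
valuation we build a torsion cycle with at most three terms. If $Z^k$
kills its class, then one coefficient of a primitive has a valuation that
exceeds the original by exactly $k-|\ell|\max\{\Ord(K)-1,1\}$. This
number must be nonnegative, which is Theorem \ref{thm:all}. For an
L-space pattern, a parity argument shows that it is at least $\theta(P)$.

Several ideas are taken from earlier work. Starting from a longest arrow
of $K$, and constraining its neighbors by $\d^2=0$, are due to
\cite{HLP}. A factor of $Z^\ell$ for each unit of length, and the role of
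a generator with two incoming arrows, appear in \cite{CZZ26}. Like that
paper, we use \cite{CZZ25} to express $\theta(P)$ through the
$H$-function of $L_P$. We use no satellite formula from
\cite{CZZ24,CZZ25} and no result from \cite{CZZ26}.

\begin{rem}
For braided L-space patterns, \cite[Theorem 1.5]{CZZ26} improves the term
$|\ell|(\Ord(K)-1)$ by one, as a step toward the iterated bound. We do
not need this refinement and do not reprove it.
\end{rem}

\subsection{Organization}
Sections \ref{sec:prelim} and \ref{sec:bordered} collect what we need
from knot Floer homology and bordered Floer homology. Theorem
\ref{thm:all} is proved in Section \ref{sec:all} and Theorem
\ref{thm:main} in Section \ref{sec:main}. The bounds on the unknotting
number are deduced in Section \ref{sec:iterate}.

\section{Preliminaries on knot Floer homology}\label{sec:prelim}

\subsection{The torsion order}
Let $\bF=\Z/2$, and let $\cCFK(K)$ be a reduced model of the knot Floer
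complex over $\bF[W,Z]$. The variables $W$ and $Z$ have Alexander
gradings $-1$ and $1$. The \emph{torsion order} $\Ord(K)$ is the least
$k$ such that $Z^k$ annihilates the torsion in
$\HFKm(K)=H_*(\cCFK(K)/(W))$. It is unchanged by mirroring and by
reversal. It vanishes only for the unknot \cite{OSgenus}, and
$\Ord(K)\le u(K)$ by \cite[Theorem 1.1]{AE}.

Put $C=\cCFK(K)/(W,Z)$. The complex $\cCFK(K)/(Z)$ has a homogeneous
basis consisting of a cycle $\eta_0$ and pairs $a,b$ with $\d a=W^nb$. We
call its image in $C$ a \emph{horizontal basis}, and we call $a\to b$ a
\emph{horizontal arrow of length $n$}. In the same way, $\cCFK(K)/(W)$
gives a \emph{vertical basis} of $C$, consisting of an element $\xi_0$
and \emph{vertical arrows} $c\to d$ with $\d c=Z^nd$. The two bases need
not agree. By symmetry, the longest arrow of either kind has length
$\Ord(K)$.

We write $a^*,b^*,\ldots$ for the basis of $C^*$ dual to the horizontal
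basis, and $B\subset C$ for the span of the heads of the horizontal
arrows.

\subsection{Arrows of length one}
The linear part of the differential has the form $W\Phi+Z\Psi$, for maps
$\Phi,\Psi\colon C\to C$. They record the horizontal and the vertical
arrows of length one. Part (1) below is a version of
\cite[Proposition 2.8]{HLP}.

\begin{lem}\label{lem:knot}\leavevmode
\begin{enumerate}
\item The map $\Psi$ preserves $B\oplus\langle\eta_0\rangle$ and commutes
with $\Phi$.
\item Suppose that $\Ord(K)=1$ and $K\ne T_{2,3}$. For suitable bases
there are a horizontal arrow $a\to b$ and a vertical arrow $c\to b$ with
the same head, such that $a^*(c)=b^*(c)=0$, and such that $c\in B$ or
$a^*\Psi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift the horizontal basis to $\cCFK(K)$ and write
$\d=\d_0+Z\d_1+\cdots$, where each $\d_i$ is a matrix over $\bF[W]$.
Since $\d^2=0$, the matrix $\d_1$ commutes with $\d_0$. Hence it commutes
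with $\d_0/W$ and preserves
$\ker\d_0=(B\oplus\langle\eta_0\rangle)[W]$. Now set $W=0$.

(2) All arrows have length one. So any homogeneous basis of $C$ in which
$\Phi$ pairs off all but one element is horizontal, and likewise for
$\Psi$. We therefore look for homogeneous elements with
$\Phi a=\Psi c=b\neq0$. These have three different Alexander gradings, so
$a^*(c)=b^*(c)=0$ is automatic.

If $\Phi\Psi e\ne0$ for some homogeneous $e$, take $a=\Psi e$ and
$c=\Phi e\in B$. Otherwise $\Phi\Psi=0$, and $a^*\Psi=b^*\Phi\Psi=0$ for
every horizontal arrow. Write $\dim C=2i+1$. Then $\im\Phi$ and $\im\Psi$
are graded $i$-dimensional subspaces of the $(i+1)$-dimensional space
$\ker\Phi$, so they share a nonzero homogeneous element if $i\ge2$. If
$i=1$, then $K$ is a trefoil \cite[Corollary 8]{HeW}. It is the
left-handed one, whose complex is $\d a=Wb$, $\d c=Zb$.
\end{proof}

\section{Background on bordered Floer homology}\label{sec:bordered}

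The torus algebra $\cA$ is generated by idempotents $\iota_0,\iota_1$ and
elements $\rho_1,\rho_3\in\iota_0\cA\iota_1$ and
$\rho_2\in\iota_1\cA\iota_0$, with the relations
\[
\rho_2\rho_1=\rho_3\rho_2=0.
\]
We write $\rho_{12}=\rho_1\rho_2$, and similarly $\rho_{23}$ and
$\rho_{123}$. A type-$D$ structure $N$ is drawn as a graph whose arrows
are labeled by elements of $\cA$. If $M$ is a differential right
$\cA$-module, we put $M_i=M\iota_i$. The complex $M\boxtimes N$ has
differential
\[
\d(x\otimes\gamma)=\d x\otimes\gamma+
\sum_{\gamma\xrightarrow{\rho}\gamma'}x\rho\otimes\gamma'.
\]

\subsection{The companion}
From now on, $N$ is the type-$D$ structure $\CFDh$ of the
$\lambda$-framed exterior of $K$. Lipshitz, Ozsv\'ath and Thurston
describe it in terms of a horizontal and a vertical basis
\cite[Theorems 11.26 and A.11]{LOT}; see also \cite[Section 2]{HL}. One
has $\iota_0N=C$. A horizontal arrow $a\to b$ and a vertical arrow
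$c\to d$ of length $n$ contribute, respectively, the chains
\begin{gather}
a\xrightarrow{\rho_3}h_1\xrightarrow{\rho_{23}}\cdots
\xrightarrow{\rho_{23}}h_n\xrightarrow{\rho_2}b,\label{eq:hor}\\
c\xrightarrow{\rho_1}v_1\xleftarrow{\rho_{23}}\cdots
\xleftarrow{\rho_{23}}v_n\xleftarrow{\rho_{123}}d.\label{eq:ver}
\end{gather}
There is also one \emph{unstable chain}. Depending on $\lambda$, it is
$\xi_0\xrightarrow{\rho_{12}}\eta_0$ or one of
\[
\xi_0\xrightarrow{\rho_1}\bullet\xleftarrow{\rho_{23}}\cdots
\xleftarrow{\rho_{23}}\bullet\xleftarrow{\rho_3}\eta_0,\qquad
\xi_0\xrightarrow{\rho_{123}}\bullet\xrightarrow{\rho_{23}}\cdots
\xrightarrow{\rho_{23}}\bullet\xrightarrow{\rho_2}\eta_0.
\]
The interior vertices of all the chains form a basis of $\iota_1N$. An
arrow leaving $a$ or $\eta_0$ denotes a map that vanishes on the rest of
the horizontal basis. An arrow leaving $c$, $d$ or $\xi_0$ denotes one
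that vanishes on the rest of the vertical basis.

For $\alpha\in M\boxtimes N$ and an interior vertex $\gamma$, let
$\alpha[\gamma]\in M_1$ be the coefficient of $\gamma$. For $\phi\in C^*$,
let $\alpha[\phi]\in M_0$ be the result of applying $\phi$ to the part of
$\alpha$ in $M_0\otimes C$.

\subsection{The pattern}
A doubly pointed bordered diagram for $(V,P)$ defines an
$A_\infty$-module $\CFAm(V,P)$, which is free and finitely generated over
$\bF[Z]$. The pairing theorem \cite[Theorem 11.19]{LOT} states that, for
a bordered manifold $X$ with torus boundary,
\begin{equation}\label{eq:pairing}
\HFKm(V\cup X,P)\cong H_*(\CFAm(V,P)\boxtimes\CFDh(X)).
\end{equation}
This isomorphism respects relative $\mathrm{Spin}^c$ structures (see
\cite{Levine}) and the relative Maslov grading modulo $2$ (see
\cite{Petkova} and \cite[Section 2.2]{Hanselman}).

Setting $Z=1$ forgets $P$ and gives $\CFAh(V)$. This has a model with one
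generator $\xs$, and with operations
$m(\xs,\rho_3,\rho_{23},\dots,\rho_{23},\rho_2)=\xs$ for any number of
copies of $\rho_{23}$ \cite[Section 11.4]{LOT}.

We henceforth write $\ell$ for the absolute value of the winding number.
Let $\cV$ be the differential $\cA$-module that is free over
$\bF[Z^{\pm1}]$ on $\xs\in\cV_0$ and $\ys,\zs\in\cV_1$, with
\[
\xs\rho_3=Z^\ell\ys,\qquad \d\zs=\ys,\qquad \zs\rho_2=\xs.
\]
All other values of $\d,\rho_1,\rho_2,\rho_3$ on the basis are zero.
Canceling $\zs$ against $\ys$ shows that $\cV/(Z-1)\simeq\CFAh(V)$.

Our modules carry three gradings, with the following degrees:
\[
\begin{array}{l|ccccc}
&\d&Z&\rho_1&\rho_2&\rho_3\\ \hline
\text{Alexander grading }A\in\Z&0&1&0&0&\ell\\
\text{column }\col\in\Z&0&0&1&0&0\\
\text{parity in }\Z/2&1&0&0&1&0
\end{array}
\]
The basis of $\cV$ has $A=\col=0$, with $\xs,\ys$ even and $\zs$ odd.
Columns and parity are needed only in Section \ref{sec:main}.

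\begin{lem}\label{lem:model}
For a suitable orientation of $P$, the module $\CFAm(V,P)$ is homotopy
equivalent to a differential module $M$, graded as above, which is free
and finitely generated over $\bF[Z]$. There is a grading-preserving,
$\bF[Z]$-linear map of differential modules $F\colon M\to\cV$ that
becomes a quasi-isomorphism when $Z$ is inverted.
\end{lem}

\begin{proof}
Parity is the mod $2$ grading mentioned above. The other two are the
usual homological gradings, as in \cite{Petkova,Levine}. Explicitly, any
two generators $\mathbf p,\mathbf q$ of the diagram are joined by a
domain. If it has multiplicity $n_i$ along $\rho_i$ and $n_w$ at the
interior basepoint, set
\[
A(\mathbf q)-A(\mathbf p)=\ell n_3-n_w,\qquad
\col(\mathbf q)-\col(\mathbf p)=n_1.
\]
The periodic domains are generated by a meridian disk of $V$, which has
$(n_1,n_2,n_3)=(0,1,1)$ and $n_w=\pm\ell$. Reversing $P$ changes the
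sign, and we choose the orientation with $n_w=\ell$. Both gradings are
then well defined.

The algebra $\cA$ has a finite projective bimodule resolution, its Koszul
complex. This is the part of the bar resolution generated by the
idempotents and the words $[\rho_i]$, $[\rho_2|\rho_1]$,
$[\rho_3|\rho_2]$ and $[\rho_3|\rho_2|\rho_1]$. Let $M$ be the result of
tensoring $\CFAm(V,P)$ with it. Then $M/(Z-1)$ is an iterated cone of
projective $\cA$-modules. So its equivalence with $\cV/(Z-1)$ is
represented by a map $\bar F$ of differential modules.

The homology of these two modules is one-dimensional. Hence some
component of $\bar F$ that is homogeneous for column and parity is still
a quasi-isomorphism. Keep only that component, and shift the gradings of
$M$ so that it has degree zero. Identify $\cV/(Z-1)$ with the $\bF$-span
of $\xs,\ys,\zs$, and put $F(x)=Z^{A(x)}\bar F(x)$ for homogeneous $x$.
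This is a module map. After inverting $Z$, it is a copy of $\bar F$ in
each Alexander grading.
\end{proof}

We use $M$ in place of $\CFAm(V,P)$ in \eqref{eq:pairing}. Define
$\pi\colon M_0\to\bF[Z^{\pm1}]$ by $F(x)=\pi(x)\xs$. Let $\val(x)$ be the
lowest exponent in $\pi(x)$, or $\infty$ if $\pi(x)=0$. Since $M_0$ is
finitely generated over $\bF[Z]$, \emph{the function $\val$ is bounded
below}.

\begin{lem}\label{lem:pi}\leavevmode
\begin{enumerate}
\item The map $\pi$ vanishes on boundaries and on $M_0\rho_{12}$. It is
nonzero on some cycle. The module $H_*(M_1)$ is torsion.
\item If $\d y\in x\rho_3+M_0\rho_1$, then $\pi(y\rho_2)=Z^\ell\pi(x)$.
\item Let $\alpha\in M\boxtimes N$ be a cycle that vanishes at $\eta_0^*$
and at the interior vertices of the unstable chain. Then $[\alpha]$ is
killed by a power of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the same statements for $\cV$. For (2), note that
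$\rho_1$ acts as zero on $\cV$, so $\d F(y)=Z^\ell\pi(x)\ys$. The
coefficient of $\zs$ in $F(y)$ is therefore $Z^\ell\pi(x)$, and this
coefficient is $\pi(y\rho_2)$.

For (3), recall that $N$ is homotopy equivalent to a bounded type-$D$
structure. So $F$ induces a quasi-isomorphism
$Z^{-1}M\boxtimes N\to\cV\boxtimes N$. Arrows labeled $\rho_1$,
$\rho_{12}$ or $\rho_{123}$ contribute nothing to $\cV\boxtimes N$. Thus
this complex has one direct summand for each horizontal chain, one for
the interior of each vertical chain, and one for $\eta_0$ together with
the interior of the unstable chain. A summand of the first kind is a
zigzag with invertible coefficients,
\[
\xs\otimes a\to\ys\otimes h_1\leftarrow\zs\otimes h_1\to\cdots
\leftarrow\zs\otimes h_n\to\xs\otimes b,
\]
and is acyclic. A summand of the second kind is acyclic because $\cV_1$
is. The image of $\alpha$ has no component in the last summand.
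\end{proof}

\section{Proof of the bound for arbitrary patterns}\label{sec:all}

In this section and the next, $k=\Ord(P(K,\lambda))$ and $n=\Ord(K)\ge1$.
We fix a horizontal arrow $a\to b$ of length $n$, with chain
\eqref{eq:hor}. If $n=1$ and $K\neq T_{2,3}$, we take the arrows $a\to b$
and $c\to b$ from Lemma \ref{lem:knot}(2). In that case $N$ contains
\begin{equation}\label{eq:corner}
a\xrightarrow{\rho_3}h_1\xrightarrow{\rho_2}b
\xrightarrow{\rho_{123}}v_1\xleftarrow{\rho_1}c.
\end{equation}
No other arrow leaves $h_1$, $b$ or $v_1$. The same is true of $c$ if
$c\in B$.

\begin{define}
A pair $(x,x')$ of cycles in $M_0$ is \emph{admissible} if
$x\rho_{123}+x'\rho_1$ is a boundary.
\end{define}

Theorems \ref{thm:main} and \ref{thm:all} both rest on the following
computation.

\begin{prop}\label{prop:key}
Let $\alpha\in M\boxtimes N$ be a cycle, let $q\in M_0$, and assume:
\begin{enumerate}[label=\textup{(\roman*)}]
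\item The part of $\alpha$ in $M_0\otimes C$ lies in $M_0\otimes B$.
\item The coefficients of $\alpha$ at interior vertices vanish, except
possibly at $h_1,\dots,h_n$ and, in the situation of \eqref{eq:corner},
at $v_1$.
\item $\alpha[h_j]\in M_0\rho_1$ for $j<n$, and
$\alpha[h_n]\in q\rho_3+M_0\rho_1$.
\end{enumerate}
Then there is an admissible pair $(x,x')$ such that
\begin{equation}\label{eq:key}
\pi(x)=Z^{k-\ell n}\,\pi\bigl(\alpha[b^*]+Z^\ell q\bigr).
\end{equation}
Moreover, $x\rho_3+Z^k\alpha[h_1]$ is a boundary, and $x'=0$ if
$a^*\Psi=0$.
\end{prop}

\begin{proof}
The class of $\alpha$ is torsion by Lemma \ref{lem:pi}(3), so
\begin{equation}\label{eq:beta}
\d\beta=Z^k\alpha
\end{equation}
for some $\beta$. Put $x=\beta[a^*]$ and $x'=\beta[a^*\Psi]$. By Lemma
\ref{lem:knot}(1), both $a^*$ and $a^*\Psi$ vanish on
$B\oplus\langle\eta_0\rangle$. Every arrow of $N$ that ends in $C$ ends
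in this subspace. So (i) and \eqref{eq:beta} show that $x$ and $x'$ are
cycles.

Next, put $x_0=x$ and $x_j=\beta[h_j]\rho_2$. Along the chain
\eqref{eq:hor}, equation \eqref{eq:beta} reads
\[
\d(\beta[h_j])=x_{j-1}\rho_3+Z^k\alpha[h_j],\qquad
\d(\beta[b^*])=x_n+Z^k\alpha[b^*].
\]
The case $j=1$ says that $x\rho_3+Z^k\alpha[h_1]$ is a boundary. By (iii)
and Lemma \ref{lem:pi}, we have $\pi(x_j)=Z^\ell\pi(x_{j-1})$ for $j<n$,
and
\[
Z^k\pi(\alpha[b^*])=\pi(x_n)=Z^\ell\pi(x_{n-1}+Z^kq)
=Z^{\ell n}\pi(x)+Z^{k+\ell}\pi(q).
\]
This is \eqref{eq:key}.

It remains to prove admissibility. For $\phi\in C^*$, put
$E(\phi)=\beta[\phi]\rho_{123}+\beta[\phi\Psi]\rho_1$. We must show that
$E(a^*)$ is a boundary. Expand $a^*$ in the dual of the vertical basis.
It suffices to treat the functional $\phi$ dual to a vertical basis
element $\gamma$ with $a^*(\gamma)\ne0$.

Exactly one arrow $\gamma\to\gamma'$ labeled $\rho_1$, $\rho_{12}$ or
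$\rho_{123}$ leaves $\gamma$. Its head is not the vertex $v_1$ of
\eqref{eq:corner}, since $a^*(b)=a^*(c)=0$. So $\alpha$ vanishes at
$\gamma'$, by (i) and (ii). Consider the coefficient of $\gamma'$ in
\eqref{eq:beta}.
\begin{itemize}
\item If the label is $\rho_1$, then $\phi\Psi=0$. The other arrow into
$\gamma'$ is labeled $\rho_3$, $\rho_{23}$ or $\rho_{123}$. Multiplying
by $\rho_{23}$ kills its term and gives
$E(\phi)=\d(\beta[\gamma']\rho_{23})$.
\item If the label is $\rho_{12}$, then $\phi\Psi=0$, and no other arrow
enters $\gamma'=\eta_0$. Multiplying by $\rho_3$ gives
$E(\phi)=\d(\beta[\eta_0^*]\rho_3)$.
\item If the label is $\rho_{123}$, then $E(\phi)=\d(\beta[\gamma'])$.
Indeed, $\phi\Psi=0$ and no other arrow enters $\gamma'$, unless $\gamma$
is the head of a vertical arrow of length one. In that case $\phi\Psi$ is
dual to the tail, which is joined to $\gamma'$ by $\rho_1$.\qedhere
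\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose that $n\ge2$. Choose a cycle $s\in M_0$ of least valuation, which
is finite by Lemma \ref{lem:pi}(1). Since $\rho_3\rho_2=0$, the element
\[
\alpha=s\rho_3\otimes h_n
\]
is a cycle. Proposition \ref{prop:key}, with $q=s$, gives a cycle $x$
with $\val(x)=\val(s)+k-\ell(n-1)$. Hence $k\ge\ell(n-1)\geq\ell$.

Suppose that $n=1$. After mirroring both $K$ and $P$ if necessary, we may
assume that $K\ne T_{2,3}$. Consider the admissible pairs $(s,s')$,
subject to the extra condition $s'=0$ if $c\notin B$. Some such pair has
$\val(s)<\infty$: by Lemma \ref{lem:pi}(1), we may take $s'=0$ and
multiply a cycle of finite valuation by a high power of $Z$. Choose a
pair with $\val(s)$ least, and write $\d y=s\rho_{123}+s'\rho_1$. By
\eqref{eq:corner},
\[
\alpha=s\otimes b+s'\otimes c+y\otimes v_1
\]
is a cycle, and $\alpha[b^*]=s$. Apply Proposition \ref{prop:key} with
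$q=0$. The resulting pair $(x,x')$ satisfies the extra condition, because
$c\notin B$ implies $a^*\Psi=0$. It has $\val(x)=\val(s)+k-\ell$. Hence
$k\ge\ell$.
\end{proof}

\section{Proof of the main bound}\label{sec:main}

Let $P$ be an L-space pattern, and write $\theta=\theta(P)$. Give $M_0$
the second differential $Dx=\d x+x\rho_{12}$, and let $r$ be the least
valuation of a $D$-cycle. We will apply Proposition \ref{prop:key} to a
cycle built from such an element, and show that the output has
$\val(x)\ge r+\theta$.

The L-space hypothesis enters through the knot $P$ in the lens space
$S^3_p(\mu)$, for $p\gg0$. We describe its knot Floer homology in two
ways.

\subsection{Large surgery and the $H$-function}
Orient $\mu$ so that $L_P$ has linking number $\ell$. The link Floer
complex $\cCFL(L_P)$ is defined over $\bF[W_1,Z_1,W_2,Z_2]$ and has
Alexander gradings $A_1,A_2\in\ell/2+\Z$. The index $1$ refers to $\mu$.
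Let $\cS_t$ be its part with $A_1=t$. We use three known facts.

\begin{enumerate}[label=(L\arabic*)]
\item For $p\gg0$, the $\mathrm{Spin}^c$ summands of
$\HFKm(S^3_p(\mu),P)$ are the $\bF[Z_2]$-modules $H_*(\cS_t/(W_2))$ with
$-p/2<t\le p/2$. The relative Maslov grading of each summand is
preserved, and the rational Alexander grading is $A_2-\ell t/p$, up to an
overall constant. This is the large surgery theorem
\cite[Section 4]{OSknots}, \cite[Theorem 12.1]{MO}, applied to $\mu$ with
the basepoints of $P$ retained; compare \cite[Section 3]{HHSZ}.

\item Since $L_P$ is an L-space link, the homology of $\cCFL(L_P)$ in
each Alexander grading $(t,t')$ is free of rank one over $\bF[W_2Z_2]$
\cite[Proposition 1.11]{Liu}. Its generator has even Maslov grading,
written $-2H(t,t')$. Here $W_2$ and $Z_2$ have Maslov gradings $-2$ and
$0$.

\item Let $R_t$ be the least $t'$ such that $H(t,\cdot)$ is constant on
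$[t',\infty)$. Then $R_t=g_3(P)-\ell/2$ for $t\ll0$, and
$R_{\ell/2}=g_3^{\rel}(P)+\ell/2$
\cite[Lemma 4.9 and Proposition 7.2]{CZZ25}. The second equality is a
consequence of the fact that link Floer homology detects the Thurston
norm.
\end{enumerate}

By (L2), $W_2$ acts injectively on $H_*(\cS_t)$. So
$H_*(\cS_t/(W_2))=H_*(\cS_t)/(W_2)$ lies in even Maslov grading. The
variable $Z_2$ sends the generator at $(t,t')$ to the next generator if
$H(t,t')=H(t,t'+1)$, and into the image of $W_2$ otherwise. So the lowest
nontorsion class of $H_*(\cS_t/(W_2))$ has $A_2=R_t$.

\subsection{Large surgery and the bordered module}
Write $M_0^j$ and $M_1^j$ for the parts of $M$ in column $j$. For
$j\in\Z$, let $\cC_j$ be the complex $M_0\oplus M_1^j$ whose differential
$d$ is $\d$ on $M_1^j$, and on $M_0$ is
\[
dx=\begin{cases}
\d x+x\rho_1&\text{if }x\in M_0^{j-1},\\
Dx+x\rho_3&\text{if }x\in M_0^j,\\
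Dx&\text{in all other columns.}
\end{cases}
\]
Grade $\cC_j$ by $A+\ell$ on $M_0^{\ge j}$ and by $A$ elsewhere, and
reverse the parity of $M_1^j$. Then $d$ preserves the grading and is odd.

Extend $\pi$ by zero on $M_1^j$, and note that it sees only the even part
of $M_0^0$. Put $\pi_j=Z^\ell\pi$ for $j\le0$, and $\pi_j=\pi$ for $j>0$.
Then $\pi_j\colon\cC_j\to\bF[Z^{\pm1}]$ is a grading-preserving chain
map. It becomes a quasi-isomorphism when $Z$ is inverted, as does $\pi$
on $(M_0,D)$. To see this, filter by columns and use $F$ to replace $M$
by $\cV$. The homology is then generated by $\xs$, or by $\xs+Z^\ell\zs$
when $j=0$.

In particular, $r$ is finite. If $r_j$ is the lowest grading of a
nontorsion class in $H_*(\cC_j)$, then $\pi_j$ maps the cycles onto
$Z^{r_j}\bF[Z]$.

\begin{lem}\label{lem:large}
The homology of each $\cC_j$ is even, and $r_0\ge r+\ell+\theta$.
\end{lem}

\begin{proof}
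We first compare the numbers $r_j$, using bordered counterparts of the
maps $L_Z$ and $L_W$ of \cite{CZZ24,CZZ25}. Projection onto
$M_0^{\ge j+1}$ defines a chain map $\cC_{j+1}\to\cC_j$. For $j<0$ it
commutes with $\pi_{j+1}$ and $\pi_j$, so $r_j\le r_{j+1}$. There is also
a chain map $\cC_j\to\cC_{j+1}$ that fixes $M_0^{<j}$, kills
$M_0^{\ge j}$ and sends $y\in M_1^j$ to $y\rho_2$. For $j\ge0$ it
commutes with $\pi_j$ and $\pi_{j+1}$ on cycles; when $j=0$ this is Lemma
\ref{lem:pi}(2). So $r_{j+1}\le r_j$ for $j\ge0$. Since $M$ has finitely
many columns, $r_j=r$ for $j\gg0$ and $r_j=r+\ell$ for $j\ll0$. Therefore
\begin{equation}\label{eq:range}
r\le r_j\le r_0\ \text{ for all }j,\qquad\text{and}\qquad r+\ell\le r_0.
\end{equation}

Now consider the type-$D$ structure $L_p$ given by the cycle
\[
e_0\xrightarrow{\rho_{12}}e_1\xrightarrow{\rho_{12}}\cdots
\xrightarrow{\rho_{12}}e_{p-1}\xrightarrow{\rho_1}f
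\xleftarrow{\rho_3}e_0.
\]
It is $\CFDh$ of the genus one diagram for the solid torus whose union
with $V$ is $S^3_p(\mu)$. (For the sign, note that $L_1$ is the structure
$N$ of the $(-1)$-framed unknot, and that $+1$ surgery on $\mu$ adds a
negative full twist.) So $M\boxtimes L_p$ computes
$\HFKm(S^3_p(\mu),P)$.

The $\mathrm{Spin}^c$ structure of $x\otimes e_i$ is $\col(x)-i$ modulo
$p$, and that of $y\otimes f$ is $\col(y)$. For $p$ large, the
$\mathrm{Spin}^c$ summands are thus exactly the complexes $\cC_j$ with
$-p/2<j\le p/2$. By (L1) and (L2), each $H_*(\cC_j)$ lies in a single
parity. It is the even one, since $\pi_j$ is nonzero on homology.

The gradings $A$ and $\col$ are coordinates on
$H_1(V\setminus P)\cong\Z^2$. Going once around $L_p$ shows that the
filling slope is $(A,\col)=(-\ell,p)$. So, up to a constant, the rational
Alexander grading is $A+\frac{\ell}{p}\col$ on $M_1\otimes f$, and
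$A+\ell+\frac{\ell}{p}(\col-i)$ on $M_0\otimes e_i$. On $\cC_j$ this is
our grading plus $\ell j/p$. Comparing the lowest nontorsion classes in
the two descriptions, we find that
\[
\{\,r_j+\ell j/p:-p/2<j\le p/2\,\}\quad\text{and}\quad
\{\,R_t-\ell t/p:-p/2<t\le p/2\,\}
\]
are translates of one another.

By \eqref{eq:range}, the first set lies within $O(1/p)$ of $[r,r_0]$.
Indeed, outside a range of $j$ that is independent of $p$, we have
$r_j+\ell j/p\in[r,r+\ell]$. By (L3), the elements of the second set at
$t=\ell/2$ and at a fixed $t\ll0$ differ by $\ell+\theta+O(1/p)$. Letting
$p\to\infty$ gives $r_0-r\ge\ell+\theta$.
\end{proof}

\subsection{The parity argument}

\begin{lem}\label{lem:lift}
Let $(x,x')$ be an admissible pair. If $x\rho_3+s\rho_1$ is a boundary
for some $s\in M_0$ with $Ds=0$, then $\val(x)\ge r+\theta$.
\end{lem}

\begin{proof}
Write $\d y=x\rho_3+s\rho_1$ and $\d y'=x\rho_{123}+x'\rho_1$. Replace
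$x$, $x'$, $y$, $y'$ by their components with (column, parity) equal to
$(0,0)$, $(0,1)$, $(0,1)$, $(1,0)$, respectively. Replace $s$ by its even
part in the negative columns. This does not change $\pi(x)$. The
corresponding components of the hypotheses say that
\[
d(s+x+y)=x\rho_{12}\ \text{ in }\cC_0,\qquad
d(x'+x\rho_{12}+y')=0\ \text{ in }\cC_1.
\]
The cycle $x'+x\rho_{12}+y'$ is odd, so it is a boundary by Lemma
\ref{lem:large}. Projecting to the quotient complex $(M_0^{\ge1},D)$ of
$\cC_1$, we find $s'\in M_0^{\ge1}$ with $Ds'=x\rho_{12}$. Then
$s+x+y+s'$ is a cycle in $\cC_0$, and $\pi_0$ sends it to $Z^\ell\pi(x)$.
Hence $\val(x)+\ell\ge r_0\ge r+\ell+\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $s\in M_0$ with $Ds=0$ and $\val(s)=r$. Put
\[
\alpha=\begin{cases}
s\rho_1\otimes h_{n-1}+s\rho_3\otimes h_n&\text{if }n\ge2,\\
s\rho_1\otimes h_1+s\otimes b+s\rho_3\otimes v_1&\text{if }n=1.
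\end{cases}
\]
The second line refers to \eqref{eq:corner}, and so uses $K\ne T_{2,3}$.
Since $\d s=s\rho_{12}$, we have $\d(s\rho_1)=0$ and
$\d(s\rho_3)=s\rho_{123}$. It follows that $\alpha$ is a cycle.

Apply Proposition \ref{prop:key}, with $q=s$ if $n\ge2$ and $q=0$ if
$n=1$. It gives an admissible pair $(x,x')$ with
\[
\val(x)=r+k-\ell\max\{n-1,1\}.
\]
Since $\alpha[h_1]$ is $0$ or $s\rho_1$, either $x\rho_3$ or
$x\rho_3+Z^ks\rho_1$ is a boundary. So Lemma \ref{lem:lift} applies, and
$k\ge\ell\max\{n-1,1\}+\theta$.
\end{proof}

\section{Proof of the bounds for iterated satellites}\label{sec:iterate}

\begin{proof}[Proof of Theorem \ref{thm:iterate}]
For any choice of framings, $P_m\circ\cdots\circ P_1(K)$ is a satellite
of $K$ with winding number $\ell_1\cdots\ell_m$. Apply Theorem
\ref{thm:all} and the inequality $u\ge\Ord$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterateL}]
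Put $K_0=K$ and $K_i=P_i(K_{i-1})$. Suppose that $1\le i<m$ and that
$K_{i-1}$ is neither the unknot nor $T_{2,3}$. Since $P_i$ does not lie
in a ball, either $K_i$ is $K_{i-1}$ up to orientation, or its exterior
contains an essential torus. So $K_i$ is neither the unknot nor
$T_{2,3}$. Theorem \ref{thm:main} thus applies at every stage, and by
induction $u(K_i)\ge\Ord(K_i)\ge b_i$.
\end{proof}

\begin{rem}
The condition on balls is not stated in \cite{CZZ26}, but it is needed.
If $P_1$ is an unknot in a ball and $P_2$ is the untwisted Whitehead
pattern, then $b_2=1$, while $P_2\circ P_1(K)$ is the unknot.
\end{rem}

\end{document}
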